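# Short proofs of two diversity theorems for Max-k-CSP and bounded-degree k-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Goswami and Srinivasan reduces Max-Sum constraint diversity to bicriteria Max-k-CSP. We prove it with one loop and one inequality: t(t−1) ≥ 0 for every integer t. The proof also improves the diversity factor, which tends to c₁/(2−c₁) for large s, to c₁s/(s+2). We then prove their dispersion theorem for bounded-degree k-SAT by a short induction, without invoking any form of the Local Lemma.

## 1. Known results and what is new

### 1.1 The main theorem

Let Φ = (C₁,…,C_m) be a k-CSP on n Boolean variables, with m = poly(n). For a possibly weighted CSP Ψ, write Ψ(x) for the total weight of the constraints that x satisfies. Put

$$d(x,y)=\#\{j: C_j(x)\ne C_j(y)\}.$$

For a list X = (x₁,…,x_r) of assignments, with repetitions allowed, put

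$$d(y,X)=\sum_i d(y,x_i),\qquad D(X)=\sum_{i<l}d(x_i,x_l).$$

Fix s ≥ 2 and a threshold τ = ⌈c·OPT⌉, where 0 ≤ c ≤ 1 and OPT = maxₓ Φ(x). Fix constants 0 < c₁, c₂ ≤ 1. Call x *feasible* if Φ(x) ≥ τ, and *acceptable* if Φ(x) ≥ c₂τ. Let D\* be the maximum of D over lists of s feasible assignments.

We are given a (c₁,c₂)-Pareto approximation algorithm for bicriteria Max-k-CSP, running in time T(n). We always call it with Φ as the second instance and τ as the second target, so it provides the following.

> **Oracle.** The input is a k-CSP Ψ with nonnegative integer weights and an integer g ≥ 0. If Ψ(o) ≥ g for some feasible o, the output is an acceptable y with Ψ(y) ≥ c₁g. Otherwise nothing is guaranteed.

We treat the unknown value OPT as [GS] does, by running the algorithm for each of its m+1 possible values. In both proofs the guarantee concerns the run with the correct value, and neither proof identifies that run.

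Goswami and Srinivasan [GS, Theorem 1] find, in time O(s⁴ poly(n) T(n)), a list X of s acceptable assignments with

$$D(X)\ \ge\ \max\Big\{\frac{c_1}{2},\ \frac{c_1(s-1)}{(2-c_1)s+c_1}\Big\}\,D^*. \tag{1}$$

Their proof passes through an intermediate farthest-point problem and combines two algorithms. Greedy insertion [Go], analysed by the triangle inequality, gives the first term. The local search of Cevallos, Eisenbrand and Zenklusen [CEZ] for distances of negative type gives the second. The calculation of the factors and the bound on the number of iterations are imported from Austrin et al. [ABGLS, Lemma 23]. I know of no simpler earlier proof.

**Theorem 1.** *With at most s²m/4 + 2 oracle calls, and s·poly(n) further work per call, one can find a list X of s acceptable assignments with*

$$D(X)\ \ge\ c_1\,\frac{s}{s+2}\,D^*.$$

This is within the time bound of [GS]. It implies (1), because s/(s+2) ≥ 1/2 and

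$$\frac{s}{s+2}>\frac{s-1}{s+1}\ge\frac{s-1}{s+1+(1-c_1)(s-1)}=\frac{s-1}{(2-c_1)s+c_1}.$$

**What is new.** The proof has no greedy phase and no farthest-point problem. It needs no search over distance targets or over candidate swaps. A single unsuccessful oracle call certifies the bound, and one inequality gives both terms of (1). Subtracting a constant from the objective passed to the oracle removes the loss of a factor 2−c₁.

Swap-based search is taken from [CEZ], and the encoding of a sum of distances by weights is as in [H+, GS]. The inequality is a case of the classical hypermetric inequality of Deza and Kelly (see [DL]). We prove it in one line.

### 1.2 The dispersion theorem

Let k ≥ 3, and let H be the binary entropy function. Call a CNF formula *sparse* if each clause has exactly k distinct variables and shares variables with at most 2ᵏ/e − 1 other clauses.

The main algorithmic result of [GS] on these formulas is their Theorem 22. For s = 2^{o(n)} and δ = H⁻¹(1 − 2/(k ln 2)), it finds s satisfying assignments at pairwise Hamming distance at least δn, in expected time poly(s,n). The proof adds a global distance constraint, verifies the asymmetric Local Lemma condition for the enlarged system, and applies the Moser–Tardos theorem [MT].

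**Theorem 2.** *Let Φ be a sparse formula with n variables and m clauses. Let 0 < δ ≤ 1/2 and γ = 1 − H(δ) − 2/k. If s ≤ 2^{γn−1}, then Φ has s satisfying assignments at pairwise Hamming distance at least δn. They can be found in expected time poly(s,n,m).*

For the δ of [GS] we have γ = (2/k)(1/ln 2 − 1) > 0.88/k. So for fixed k, Theorem 2 covers every s = 2^{o(n)} once n is large. It also allows exponentially large s.

The proof rests on a sampler whose output has high min-entropy. Such bounds are known for the Moser–Tardos algorithm through witness trees [HSS, HS]. What is new here is the short derivation, in which one induction gives both the running time and the min-entropy. The sampler is a form of Moser's recursion [M]. The analysis borrows the use of matrix norms from [AIS] and of a direct recurrence from [GKPT].

The other results of [GS] are independent of these two theorems and are not treated here.

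## 2. Proof of Theorem 1

Let Z be a list of s−1 assignments. Define a weighted k-CSP Ψ_Z as follows. For each constraint C of Φ, let a members of Z satisfy C, and let ā = s−1−a members violate it. Give

$$C\ \text{ the weight }\ \bar a(\bar a+1),\qquad \neg C\ \text{ the weight }\ a(a+1).$$

Constraints of weight zero are omitted.

**Lemma 3.** *For every assignment y and every list O of s assignments,*

$$\Psi_Z(y)=s\,d(y,Z)-D(Z), \tag{2}$$

$$\frac1s\sum_{o\in O}\Psi_Z(o)\ \ge\ D(O). \tag{3}$$

*Proof.* Every quantity is a sum over the constraints of Φ, so consider one constraint C. It contributes aā to D(Z). If y satisfies C, it contributes ā to d(y,Z), and sā − aā = ā(ā+1). The case in which y violates C is symmetric. This proves (2).

Let b members of O satisfy C. By (2), the contribution of C to the left side of (3), minus its contribution to the right side, is

$$b\bar a+(s-b)a-a\bar a-b(s-b)=(b-a)(b-a-1).$$

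A product of two consecutive integers is nonnegative. ∎

**Algorithm.** Get an acceptable assignment from one oracle call with g = 0, and let X consist of s copies of it. Then repeat the following.

1. Choose x ∈ X minimizing d(x,X). Let Z be X with this entry removed.
2. Call the oracle on Ψ_Z, with the least integer g such that c₁g > Ψ_Z(x).
3. If it returns an acceptable y with Ψ_Z(y) > Ψ_Z(x), replace x by y. Otherwise stop and output X.

**Analysis.** All members of X are always acceptable. By (2), each replacement increases the integer D(X). Each constraint contributes at most s²/4 to D(X), so there are at most s²m/4 replacements. This gives the bound on the number of calls. Steps 1 and 2 can be prepared in time s·poly(n) by counting the members of X that satisfy each constraint.

Consider the last round. Applying (3) to an optimal list shows that Ψ_Z(o) ≥ D\* for some feasible o. If g ≤ D\*, the oracle would therefore have supplied a replacement. Hence D\* < g, and the minimality of g gives c₁D\* ≤ Ψ_Z(x).

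The s numbers d(x′,X), for x′ ∈ X, sum to 2D(X), so d(x,X) ≤ 2D(X)/s. Also d(x,Z) = d(x,X) and D(Z) = D(X) − d(x,X). By (2),

$$c_1D^*\ \le\ \Psi_Z(x)\ =\ (s+1)\,d(x,X)-D(X)\ \le\ \frac{s+2}{s}\,D(X).$$

This proves Theorem 1. ∎

### Remarks

**Small weights.** Like [GS], we use only constraints of Φ and their negations. Our weights are below s², whereas [GS, Remark 1] notes that theirs are at most s. To keep that property too, run the same algorithm with d(·,Z) in place of Ψ_Z. This is the CSP with weight ā on C and weight a on ¬C.

By Lemma 3, some feasible o has s·d(o,Z) ≥ D\* + D(Z). In the last round c₁d(o,Z) ≤ d(x,Z), by the argument above. Hence

$$2D(X)\ \ge\ s\,d(x,Z)\ \ge\ c_1\big(D^*+(1-2/s)D(X)\big).$$

The resulting factor is c₁/(2 − c₁ + 2c₁/s). It is still at least both terms of (1), since the second of them equals c₁/(2 − c₁ + 2/(s−1)).

**An improved corollary.** For fixed k and ε > 0, Bhangale, Kopparty and Sachdeva [BKS, Theorem 1.2] give a polynomial-time oracle with c₁ = c₂ = 2^{1−k} − ε. Theorem 1 then gives diversity factor 2^{1−k}s/(s+2) − ε, in place of the 2^{−k} − ε of [GS, Corollary 2]. A randomized oracle suffices: its answers can be checked, so we repeat each call O(log(sm)) times.

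## 3. Proof of Theorem 2

Let Γ(C) be the set of clauses that share a variable with C, including C itself. Consider the following procedures, which act on a current assignment.

> **Fix(C).** If C is satisfied, do nothing. Otherwise resample its k variables uniformly, and then call Fix(C′) for each C′ ∈ Γ(C), in a fixed order.
>
> **Sample.** Draw a uniform assignment, call Fix(C₁),…,Fix(C_m), and output the result.

If a call Fix(C) terminates, then C is satisfied afterwards, and so is every clause that was satisfied before the call. This follows by induction on the recursion depth: the resampling affects only clauses in Γ(C), each of these is then fixed, and later calls keep it satisfied. Thus any output of Sample satisfies Φ.

**Lemma 4.** *Sample runs in expected time poly(n,m), and outputs each assignment with probability at most 2^{−n+2n/k}.*

*Proof.* Let Δ = max(2, max_C |Γ(C)|). Then Δ ≤ 2ᵏ/e. Each variable occurs in at most Δ clauses, so m/Δ ≤ n/k. Put

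$$\rho=\frac{\Delta}{\Delta-1},\qquad \lambda=e^{1/(2\Delta)}.$$

We have ρ^Δ ≤ 4. Convexity of 1/t on [Δ−1, Δ] gives ln ρ ≤ ½(1/(Δ−1) + 1/Δ), which says that λρ^{Δ−1} ≤ e. Therefore

$$1+\lambda2^{-k}\rho^{\Delta}\ \le\ 1+\rho/\Delta\ =\ \rho. \tag{4}$$

*The induction.* To a procedure that makes a bounded random number R of resamplings, associate the matrix

$$M(x,z)=\mathbb E\big[\lambda^R\,\mathbf 1\{\text{it ends at }z\}\ \big|\ \text{it starts at }x\big].$$

Running procedures in sequence multiplies their matrices. Let ‖M‖ be the largest column sum of M, so that ‖MN‖ ≤ ‖M‖‖N‖.

Let Fix_h be Fix cut off at depth h: Fix₀ does nothing, and Fix_h makes its recursive calls to Fix_{h−1}. Let F_h(C) be the matrix of Fix_h(C). We claim that ‖F_h(C)‖ ≤ ρ. This is clear for h = 0. For h ≥ 1,

$$F_h(C)=S+Q\prod_{C'\in\Gamma(C)}F_{h-1}(C').$$

Here S is the diagonal 0/1 matrix indicating the assignments that satisfy C. The entry Q(x,z) is λ2^{−k} if x violates C and agrees with z outside the variables of C, and is 0 otherwise. A clause can be violated in only one way, so each column of Q has exactly one nonzero entry. Hence ‖F_h(C)‖ ≤ 1 + λ2^{−k}ρ^Δ, and (4) proves the claim.

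Let R_h and Y_h be the number of resamplings and the output of Sample when it uses Fix_h. The initial assignment is uniform, so the claim gives

$$\mathbb E\big[\lambda^{R_h}\mathbf 1\{Y_h=z\}\big]\ \le\ 2^{-n}\rho^m\ \le\ 2^{-n}4^{m/\Delta}\qquad\text{for all }z. \tag{5}$$

*Removing the cutoff.* Let R and Y be the same quantities for Sample itself, run on the same random bits. No call to Fix₀ occurs before the h-th resampling. So R ≥ h exactly when R_h ≥ h, and otherwise Y = Y_h. Summing (5) over z and applying Markov's inequality gives

$$\Pr[R\ge h]\ \le\ 4^{m/\Delta}\lambda^{-h}\ \le\ e^{(3m-h)/(2\Delta)}.$$

Thus E[R] ≤ 3m + 2Δ. Sample makes at most m + ΔR calls to Fix, and Δ ≤ max(2,m), so its expected running time is polynomial.

Finally, (5) gives Pr[Y = z and R < h] ≤ 2^{−n}4^{n/k}. Let h → ∞. ∎

To prove Theorem 2, we use Gilbert's greedy construction of codes. Run Sample repeatedly, and keep an output if its distance from every assignment already kept is at least δn. A Hamming ball of radius δn has at most 2^{H(δ)n} points. By Lemma 4, while fewer than s assignments have been kept, each trial is rejected with probability at most

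$$s\,2^{H(\delta)n}\,2^{-n+2n/k}=s\,2^{-\gamma n}\le\tfrac12 .$$

So the expected number of trials is at most 2s. ∎

## References

- **[ABGLS]** P. Austrin, I. O. Bercea, M. Goswami, N. Limaye, A. Srinivasan. Algorithms for the Diverse-k-SAT problem: the geometry of satisfying assignments. ICALP 2025; arXiv:2408.03465.
- **[AIS]** D. Achlioptas, F. Iliopoulos, A. Sinclair. Beyond the Lovász Local Lemma: point to set correlations and their algorithmic applications. FOCS 2019; arXiv:1805.02026.
- **[BKS]** A. Bhangale, S. Kopparty, S. Sachdeva. Simultaneous approximation of constraint satisfaction problems. ICALP 2015, 193–205.
- **[CEZ]** A. Cevallos, F. Eisenbrand, R. Zenklusen. An improved analysis of local search for max-sum diversification. Math. Oper. Res. 44 (2019), 1494–1509.
- **[DL]** M. Deza, M. Laurent. *Geometry of Cuts and Metrics.* Springer, 1997.
- **[GKPT]** I. Giotis, L. Kirousis, K. I. Psaromiligkos, D. M. Thilikos. On the algorithmic Lovász Local Lemma and acyclic edge coloring. ANALCO 2015.
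- **[Go]** T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. Theoret. Comput. Sci. 38 (1985), 293–306.
- **[GS]** M. Goswami, A. Srinivasan. On diverse solutions to Max-k-CSP and bounded degree k-SAT. arXiv:2609.33156, 2026.
- **[H+]** T. Hanaka, M. Kiyomi, Y. Kobayashi, Y. Kobayashi, K. Kurita, Y. Otachi. A framework to design approximation algorithms for finding diverse solutions in combinatorial problems. AAAI 2023, 3968–3976.
- **[HS]** D. G. Harris, A. Srinivasan. Algorithmic and enumerative aspects of the Moser–Tardos distribution. SODA 2016; arXiv:1507.02674.
- **[HSS]** B. Haeupler, B. Saha, A. Srinivasan. New constructive aspects of the Lovász Local Lemma. J. ACM 58 (2011), Article 28.
- **[M]** R. A. Moser. A constructive proof of the Lovász Local Lemma. STOC 2009.
- **[MT]** R. A. Moser, G. Tardos. A constructive proof of the general Lovász Local Lemma. J. ACM 57 (2010), Article 11.
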